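\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{const}[defi]{Construction}
\newtheorem{expl}[defi]{Example}
\newtheorem*{conv}{Convention}
\newtheorem*{plan}{Organization of the paper}
\theoremstyle{plain}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lmm}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}
\newtheorem{notat}[defi]{Notation}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\tEmb}{\widetilde{\mathrm{Emb}}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\Fun}{\mathrm{Fun}}
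\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}

\title{Swiss-cheese splittings and the additivity\\ of constructible factorization algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that if $X$ and $Y$ are locally conical stratified spaces, then a constructible factorization algebra on $X\times Y$ is the same as a constructible factorization algebra on $X$ with values in constructible factorization algebras on $Y$. This was conjectured by Ginot. No smooth structure is assumed, and the coefficients may lie in any symmetric monoidal $\infty$-category.
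\end{abstract}

\section*{Introduction}

The little cubes operads are additive for the Boardman--Vogt tensor product. Dunn \cite{Dunn} and, in the form used here, Lurie \cite[Theorem 5.1.2.2]{HA} prove that
$$E_m\otimes E_n\simeq E_{m+n}.$$
An $E_n$-algebra is a locally constant factorization algebra on $\R^n$. Allowing boundaries, corners and defects leads to constructible factorization algebras on stratified spaces \cite{Ginot,AFT2}. For two such spaces there is a functor
$$
\pi:\Fact(X\times Y;\cC)\longrightarrow \Fact\big(X;\Fact(Y;\cC)\big),\qquad (\pi F)(U)(V)=F(U\times V),
$$
and Ginot \cite{Ginot} conjectured that it is an equivalence. Karlsson, Scheimbauer and Walde \cite{KSW} established the gluing properties of these algebras on conically smooth spaces. Carmona and \v{S}vraka \cite{CS} proved the conjecture for manifolds with corners, and with it an additivity theorem for Swiss-cheese operads. This is the most general case that we know of in the literature.

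In this paper we prove the conjecture for all locally conical spaces, that is, for the CS spaces of Siebenmann \cite{Sieb}. They include conically smooth spaces, Whitney stratified sets, locally finite polyhedra and topological manifolds. To such a space we attach an operad $E_X$ whose algebras are the constructible factorization algebras on $X$, and we show that
$$E_X\otimes E_Y\simeq E_{X\times Y}.$$
The same statement holds with tangential structures.

The method comes from the work of Ducoulombier \cite{Duc} on the two-coloured operad of monoid actions. He studies maps out of this operad by projecting them onto their closed part, and identifies the homotopy fibre of the projection with a space of module maps. We use the same projection for categories of algebras. The discs centred on the strata of lowest dimension play the role of the open colour, and all other discs play the role of the closed colour, as in Voronov's Swiss-cheese operad \cite{Vor}. Once the closed part $A$ is fixed, the remaining structure is an action: the free algebra with open generators $B$ has open part
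$$\Big(\int_{\mathrm{link}}A\Big)\otimes B .$$
This formula only involves sifted colimits. It therefore still holds when the coefficients are themselves factorization algebras on $Y$. The Barr--Beck theorem then removes the strata one dimension at a time, until only the Dunn--Lurie theorem is left.

Several ingredients are adapted from earlier work. That a cone point carries a module over the factorization homology of the link appears in \cite{Ginot,AFT2,Horel,BR,KSW}; see also \cite{Thomas} for the Swiss-cheese operad. Sections 1 and 2 give topological versions of results proved for manifolds in \cite[\S\S5.4--5.5]{HA} and for conically smooth spaces in \cite{AFT2,KSW}. Section 4 is essentially known, compare \cite[\S2.3.4]{HA} and \cite{HKK}. The new step is the inductive argument of Sections 3 and 5. We use the Dunn--Lurie theorem, but not the result of \cite{CS}.

\begin{plan}
There are five sections. The first one studies embeddings of discs in a CS space. The second one defines the operad $E_{\cB}$ of a tangential structure $\cB$ and proves the equivalence
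$$\Alg_{E_X}(\cC)\simeq \Fact(X;\cC).$$

Section three concerns operads whose colours are split into closed and open ones. We compute their free algebras and show that additivity can be checked separately on the closed and on the open part.

Section four treats the case where the colours form a groupoid. The last section combines these results into the main theorem: for any two tangential structures,
$$E_{\cB}\otimes E_{\cB'}\simeq E_{\cB\times\cB'}.$$
\end{plan}

\begin{conv}
Categories, operads, colimits and fibres are taken in the $\infty$-categorical sense. Operads are symmetric and coloured, and topological ones are replaced by their nerves. We write $\cK^{\simeq}$ for the core of a category and $|\cK|$ for its classifying space. A \emph{right fibration} is a functor inducing an equivalence on all slices $\cK_{/x}$.

The monoidal envelope $\Env(P)$ of an operad has as objects the finite families of colours, and $P$-algebras are symmetric monoidal functors out of it. The operad is \emph{unital} if all its spaces of nullary operations are contractible. The tensor product of operads preserves colimits in each variable, and $\Alg_{P\otimes Q}(\cC)\simeq\Alg_P(\Alg_Q(\cC))$, where $Q$-algebras are tensored colourwise \cite[\S2.2.5, \S3.2.4]{HA}.

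A symmetric monoidal category is \emph{admissible} if it has sifted colimits and the tensor product preserves them in each variable. If $\cC$ is admissible then so is $\Alg_Q(\cC)$, and its sifted colimits are computed colourwise \cite[Proposition 3.2.3.1]{HA}.
\end{conv}

\section{Discs in a locally conical space}

This section contains all the topology we need. We first compare embeddings of discs with configurations of their centres, and then deduce two cofinality statements.

\subsection{Spaces of embeddings}

\begin{defi}
A \emph{filtered space} is a second countable, locally compact Hausdorff space $X$ with a partition into subsets $X_a$, $a\in\mathbb N$, called levels. For $I\subset\mathbb N$ we put $X_I=\bigcup_{a\in I}X_a$. An \emph{embedding} is an open embedding that preserves levels. The space $\Emb(X,X')$ of embeddings has the compact-open topology.

Let $L$ be a compact filtered space and $cL$ its open cone, with apex $*$; the cone on the empty space is a point. We filter $\R^a\times cL$ by putting $\R^a\times\{*\}$ in level $a$ and $\R^a\times(0,\infty)\times L_b$ in level $a+b+1$. Its \emph{centre} is the point $(0,*)$.

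A filtered space $X$ is a \emph{CS space} if each of its points is the image of the centre under an embedding of some $\R^a\times cL$. Then $X_a$ is a topological $a$-manifold, and its components are called \emph{strata}.

A \emph{disc} is a CS space $U$ isomorphic to some $\R^a\times cL$. Its \emph{index} is $\ind U=a$ and its \emph{core} is $U_a\cong\R^a$. A \emph{multidisc} is a finite, possibly empty, disjoint union of discs.
\end{defi}

The index is the lowest level that occurs, so $\ind U\geq\ind U'$ whenever $U$ embeds in $U'$.

For $x=(v,s,l)\in\R^a\times cL$, where $s$ is the cone coordinate, put $|x|=|v|+s$, and let positive scalars act on $(v,s)$. The self-embeddings
$$r_t(x)=\frac{t}{1+(1-t)|x|}\;x,\qquad 0<t\leq1,$$
depend continuously on $t$ and fix the centre. We have $r_1=\mathrm{id}$, and the images of the $r_t$ form a basis of neighbourhoods of the centre. In particular, open subsets of CS spaces are CS spaces.

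We filter $X\times Y$ by putting $X_a\times Y_b$ in level $a+b$. Since $cL\times cL'\cong c(L*L')$, a product of discs is a disc, and indices add. Hence a product of CS spaces is a CS space. In a product chart the lowest level is the product of the cores, so $X_a\times Y_b$ is open in $(X\times Y)_{a+b}$. The strata of $X\times Y$ are therefore the products of strata.

\begin{notat}
Let $T=U_1\sqcup\dots\sqcup U_k$ be a multidisc, with a chart chosen on each $U_i$, and put $a_i=\ind U_i$. For a CS space $X$, evaluation at the centres is a map
$$z:\prod_i\Emb(U_i,X)\longrightarrow\prod_iX_{a_i}.$$
For $N\subset X$ open, let $\Conf_T(N)$ be the open subset of the target formed by the tuples of distinct points of $N$. Put $\tEmb(T,N)=z^{-1}\Conf_T(N)$.
\end{notat}

\begin{lmm}\label{shrink}
$i)$ The inclusion $\Emb(T,N)\to\tEmb(T,N)$ is a weak equivalence, and remains so over any subset of $\Conf_T(N)$.

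$ii)$ The map $z$ is a Serre fibration. Consequently there is a homotopy pullback description
\begin{equation}\label{pb}
\Emb(T,N)\simeq\Conf_T(N)\times_{\prod_iX_{a_i}}\prod_i\Emb(U_i,X).
\end{equation}
\end{lmm}

\begin{proof}
$i)$ Consider a compact family of points $(e_i)$ of $\tEmb(T,N)$. By the tube lemma there is $t>0$ such that, throughout the family, the embeddings $e_ir_t$ have disjoint images contained in $N$. The homotopy $(e_ir_s)_{t\leq s\leq 1}$ preserves the subspace $\Emb(T,N)$ and does not move the centres. So all relative homotopy sets are trivial.

$ii)$ We may assume $k=1$. Take a chart $\R^a\times cL$ of $X$ centred at a point $x\in X_a$. For $w\in\R^a$ with $|w|<1$, put
$$h_w(v,s,l)=\big(v+\max(0,1-|v|-s)\,w,\ s,\ l\big).$$
For fixed $(s,l)$ this is the identity of $\R^a$ plus a contraction. Hence $h_w$ is a compactly supported automorphism of the chart, and we extend it by the identity to $X$. Both $h_w$ and its inverse depend continuously on $w$, and $h_w(x)=w$. The map $(w,e)\mapsto h_we$ trivializes $z$ over the unit ball. Thus $z$ is locally trivial, possibly with empty fibres.
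\end{proof}

Let $\Disc$ be the category of multidiscs and embeddings, and $\bB$ the full subcategory of discs.

\begin{cor}\label{inv}
An embedding $U\to U'$ is invertible in $\bB$ if and only if $\ind U=\ind U'$. An embedding of multidiscs is invertible in $\Disc$ if and only if it is bijective on components and preserves their indices.
\end{cor}

\begin{proof}
The index cannot increase along an embedding, so the condition is necessary. Suppose that both indices equal $a$, and let $T$ be a disc of index $a$. By \eqref{pb}, the map $\Emb(T,U)\to\Emb(T,U')$ is a pullback of $U_a\to U'_a$. Both cores are contractible, so it is an equivalence. Now apply the Yoneda lemma in the full subcategory of discs of index $a$. The statement for multidiscs follows componentwise.
\end{proof}

\subsection{Cofinal families of discs}

\begin{thm}[{\cite[Theorem A.3.1]{HA}}]\label{svk}
Let $\chi$ be a functor from a small ordinary category $\cU$ to the open subsets of a topological space $M$. Suppose that for each $m\in M$ the full subcategory of those $O$ with $m\in\chi(O)$ is weakly contractible. Then $M$ is the homotopy colimit of $\chi$.
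\end{thm}

Let $\Disc_{/X}$ be the right fibration over $\Disc$ with fibres $\Emb(T,X)$, and $\bB_{/X}$ its restriction to $\bB$. Let $S\subset X$ be a union of strata. The embeddings that send all cores into $S$ form a union of components $\Emb^S(T,X)$ of $\Emb(T,X)$. They span a full subcategory $\Disc^S_{/X}$.

\begin{lmm}\label{cofinal}
Let $\cU$ be a set of open multidiscs of $X$ with cores in $S$, ordered by inclusion. Suppose that for every finite subset of $S$, the members of $\cU$ containing it form a cofiltered poset. Then the diagonal functor $\cU\to(\Disc^S_{/X})^r$ is cofinal for $r=1,2$.
\end{lmm}

\begin{proof}
By \cite[Theorem 4.1.3.1]{HTT} we must show, for objects $T_j\to X$ of $\Disc^S_{/X}$ with $1\leq j\leq r$, that the space $\colim_{O\in\cU}\prod_j\Map_{\Disc_{/X}}(T_j,O)$ is contractible. This space is a fibre of
$$\colim_{O\in\cU}\prod_j\Emb^S(T_j,O)\longrightarrow\prod_j\Emb^S(T_j,X).$$
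By Lemma \ref{shrink} we may replace $\Emb$ by $\tEmb$, keeping the condition that the centres lie in $S$. The terms of the colimit then become open subsets of the target. A point of the target belongs to the subset indexed by $O$ exactly when $O$ contains its centres, which form a finite subset of $S$. So Theorem \ref{svk} shows that the map is an equivalence.
\end{proof}

\begin{pro}\label{fubini}
Let $S$ be a union of strata of a CS space $X$.

$i)$ The category $\Disc^S_{/X}$ is sifted.

$ii)$ Let $V$ be a disc and $S'\subset V$ a union of strata containing the core. Then the following functor is cofinal:
$$-\times V:\Disc^S_{/X}\longrightarrow\Disc^{S\times S'}_{/X\times V}.$$
\end{pro}

\begin{proof}
Let $\cU$ be the poset of all open multidiscs of $X$ with cores in $S$. Every finite subset of $S$ has a basis of neighbourhoods in $\cU$, so Lemma \ref{cofinal} applies to $\cU$. It also applies to the family $\{O\times V\}_{O\in\cU}$ in $X\times V$, because $O\times V$ contains a finite set exactly when $O$ contains its projection.

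If $f$ and $gf$ are cofinal then so is $g$ \cite[Proposition 4.1.1.3]{HTT}. Let $f$ be the functor $\cU\to\Disc^S_{/X}$. Taking for $g$ the diagonal of the non-empty category $\Disc^S_{/X}$ gives $i)$. Taking $g=-\times V$ gives $ii)$.
\end{proof}

\section{The operad of discs of a tangential structure}

We now define the operads to be compared. We then show that they govern constructible factorization algebras.

\subsection{The operads $E_{\cK}$ and their products}

Let $\bE$ be the operad whose colours are the discs, with $\bE(U_1,\dots,U_k;U)=\Emb(U_1\sqcup\dots\sqcup U_k,U)$. Its envelope is $\Disc$. For a category $\cK$, let $\cK^{\sqcup}$ be the operad with spaces of operations $\prod_i\cK(x_i,x)$, see \cite[\S2.4.3]{HA}. Restriction to the components defines a map $\bE\to\bB^{\sqcup}$.

\begin{defi}
For a functor $\cK\to\bB$ we put $E_{\cK}=\bE\times_{\bB^{\sqcup}}\cK^{\sqcup}$. A \emph{tangential structure} is a right fibration $\cB\to\bB$, as in \cite{AFT1}. For a CS space $X$ and $\cB=\bB_{/X}$ we write $E_X=E_{\cB}$.
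\end{defi}

The operad $E_{\cK}$ is unital and its category of colours is $\cK$. If $x_i$ and $x$ lie over the discs $U_i$ and $U$, then
\begin{equation}\label{ops}
E_{\cK}(x_1,\dots,x_k;x)=\Emb\Big(\coprod_iU_i,U\Big)\times_{\prod_i\Emb(U_i,U)}\prod_i\cK(x_i,x).
\end{equation}
So full subcategories of $\cK$ give full suboperads. Envelopes and slices commute with pullbacks, whence
\begin{equation}\label{slice}
\Env(E_{\cK})_{/x}\simeq\Disc_{/U}\times_{\Env((\bB_{/U})^{\sqcup})}\Env\big((\cK_{/x})^{\sqcup}\big).
\end{equation}
In words, an object of this slice is a multidisc in $U$ with a lift of each component to $\cK_{/x}$. The slice depends only on $\cK_{/x}$, and for a tangential structure it is $\Disc_{/U}$.

\begin{const}
The product of discs and of embeddings is a bifunctor of operads $\bE\times\bE\to\bE$. The same indexing defines bifunctors $\cK^{\sqcup}\times\cK'^{\sqcup}\to(\cK\times\cK')^{\sqcup}$, compatible with the first one. We regard $\cK\times\cK'$ as a category over $\bB$ through the product $\bB\times\bB\to\bB$. Passing to pullbacks gives a map
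$$\beta:E_{\cK}\otimes E_{\cK'}\longrightarrow E_{\cK\times\cK'}.$$
It is natural in $\cK$ and $\cK'$, and compatible with exchanging them.
\end{const}

\subsection{Constructible factorization algebras}

\begin{defi}\label{fact}
Let $\fB$ be a basis of a CS space $X$ consisting of discs. The operad $\cO_{\fB}$ has colours $\fB$. It has one operation $(U_1,\dots,U_k)\to U$ if the $U_i$ are disjoint subsets of $U$, and none otherwise. An $\cO_{\fB}$-algebra in a symmetric monoidal category $\cC$ is \emph{constructible} if it inverts every inclusion between discs of equal index.

When $\fB$ consists of all the open discs of $X$, we write $\cO_X$ for the operad and $\Fact(X;\cC)$ for the category of constructible algebras. Its objects are the \emph{constructible factorization algebras} on $X$.
\end{defi}

\begin{rmk}
One can also define these algebras as cosheaves on all open subsets. For conically smooth spaces, restriction to discs identifies the two notions \cite{KSW}. Proposition \ref{loc} below holds for any basis, so it makes no difference whether one uses smooth or topological discs. We only use Definition \ref{fact}.
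\end{rmk}

The inclusions of discs define maps $\cO_{\fB}\to\bE$ and $\fB\to\bB_{/X}$, hence a map of operads $\cO_{\fB}\to E_X$.

\begin{pro}\label{loc}
For every symmetric monoidal category $\cC$, restriction identifies $\Alg_{E_X}(\cC)$ with the category of constructible $\cO_{\fB}$-algebras in $\cC$.
\end{pro}

The proof uses a localization criterion, close to the weak approximations of \cite[\S2.3.3]{HA} and \cite{Harpaz}. Let $\ell:\cA\to\cK$ be a functor from an ordinary category, and let $W\cA$ be the subcategory of the morphisms that $\ell$ inverts. Call $\ell$ \emph{good} if $|W\cA|\to\cK^{\simeq}$ is an equivalence. Call it \emph{very good} if in addition all the functors $\cA_{/x}\to\cK_{/\ell x}$ are good. Both properties are stable under finite products.

\begin{lmm}\label{crit}
A very good functor exhibits $\cK$ as the localization of $\cA$ at $W\cA$.
\end{lmm}

\begin{proof}
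We show by induction on $n$ that $\Fun([n],\ell)$ is good for every very good $\ell$. The case $n=0$ holds by definition. The functors induced on slices are again very good, since a slice of a slice is a slice. Evaluation at the last vertex $W\Fun([n],\cA)\to W\cA$ is a cocartesian fibration with fibres $W\Fun([n-1],\cA_{/x})$. Therefore
$$
|W\Fun([n],\cA)|\simeq\colim_{x\in W\cA}\Fun([n-1],\cK_{/\ell x})^{\simeq}\simeq\colim_{y\in\cK^{\simeq}}\Fun([n-1],\cK_{/y})^{\simeq}\simeq\Fun([n],\cK)^{\simeq}.
$$
The first equivalence is the inductive hypothesis, and the second holds because $\ell$ is good. By \cite[Theorem 3.8]{MG}, the complete Segal space generated by $[n]\mapsto|W\Fun([n],\cA)|$ is the localization of $\cA$ at $W\cA$. We have just identified this simplicial space with the complete Segal space of $\cK$.
\end{proof}

\begin{lmm}\label{verygood}
The functors $\fB\to\bB_{/X}$ and $\Env(\cO_{\fB})\to\Env(E_X)$ are very good.
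\end{lmm}

\begin{proof}
For $N\subset X$ open, let $\fD(N)$ be the poset of finite disjoint unions of members of $\fB$ contained in $N$. We first prove that $\fD(N)\to\Disc_{/N}$ is good.

Write $\Emb^{\simeq}$ for the embeddings that are invertible in $\Disc$. The fibre of $|W\fD(N)|\to(\Disc_{/N})^{\simeq}$ over $e:T\to N$ is the fibre over $e$ of
$$\colim_{O\in W\fD(N)}\Emb^{\simeq}(T,O)\longrightarrow\Emb(T,N).$$
By Lemma \ref{shrink} and Corollary \ref{inv}, we may replace the target by $\tEmb(T,N)$ and $\Emb^{\simeq}(T,O)$ by an open subset of it. This subset is defined by the condition that each component of $O$ contains exactly one centre, and that this centre lies in its core.

Fix the centres. A sufficiently small member of $\fB$ containing a point $x$ lies in a chart centred at $x$, so it contains $x$ in its core. Hence the $O$ satisfying the condition form a basis of neighbourhoods of the set of centres. Every inclusion between two of them belongs to $W\fD(N)$. They thus form a cofiltered poset, and Theorem \ref{svk} shows that the displayed map is an equivalence.

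The equivalence $|W\fD(N)|\simeq(\Disc_{/N})^{\simeq}$ respects the number of components. Restricting it to connected multidiscs, with $N=X$ and with $N\in\fB$, shows that $\fB\to\bB_{/X}$ is very good.

For the envelopes, the map from $|W\Env(\cO_{\fB})|$ to $\Env(E_X)^{\simeq}$ is obtained from $|W\fB|\simeq(\bB_{/X})^{\simeq}$ by applying $\coprod_k(-)^k_{h\Sigma_k}$. By \eqref{slice}, the functors on slices are finite products of functors $\fD(U)\to\Disc_{/U}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
By the two lemmas, the symmetric monoidal functor $\Env(\cO_{\fB})\to\Env(E_X)$ is a localization. By Corollary \ref{inv}, the morphisms it inverts are, up to reindexing, the tensor products of inclusions between discs of equal index. This class is stable under tensor product, so the localization also has its universal property among symmetric monoidal functors \cite[Proposition 4.1.7.4]{HA}.
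\end{proof}

\begin{cor}\label{prod}
For CS spaces $X$ and $Y$, the product functor $\bB_{/X}\times\bB_{/Y}\to\bB_{/X\times Y}$ is an equivalence. In particular, a product of tangential structures is a tangential structure.
\end{cor}

\begin{proof}
Let $\fB$ and $\fB'$ be bases of discs of $X$ and $Y$. Then $\fB\times\fB'$ is a basis of discs of $X\times Y$. Its functors to $\bB_{/X}\times\bB_{/Y}$ and to $\bB_{/X\times Y}$ are both very good. They invert the same morphisms, because indices add and cannot increase along inclusions. Lemma \ref{crit} gives the first assertion. When $X$ and $Y$ are discs, it says that $\bB\times\bB\to\bB$ is a right fibration.
\end{proof}

\section{The free algebra generated by a closed part and an open part}

No topology appears in this section. We isolate the properties of the Swiss-cheese operad that make the projection onto the closed part computable. We begin with two results of Lurie.

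\begin{thm}\label{lurie}
$i)$ \emph{\cite[\S3.1.3 and Proposition 3.1.1.16]{HA}} Let $j:P'\to P$ be a map of operads. For a colour $u$ of $P$ put
$$\cI_u=\Env(P')\times_{\Env(P)}\Env(P)_{/u}.$$
Let $\cD$ be a symmetric monoidal category with $\cI_u$-indexed colimits for all $u$, preserved by the tensor product in each variable. Then $j^*:\Alg_P(\cD)\to\Alg_{P'}(\cD)$ has a left adjoint. A map $A\to j^*M$ exhibits $M$ as free on $A$ if and only if $\colim_{\cI_u}A\to M(u)$ is an equivalence for every $u$.

$ii)$ \emph{\cite[Corollary 4.7.3.16]{HA}} Let $\Phi:\cA\to\cA'$ and $G':\cA'\to\mathcal E$ be functors, and put $G=G'\Phi$. Suppose that $\cA$ and $\cA'$ have geometric realizations. Suppose that $G$ and $G'$ preserve them, are conservative, and have left adjoints $F$ and $F'$. If the canonical map $F'\to\Phi F$ is an equivalence, then $\Phi$ is an equivalence.
\end{thm}

\begin{lmm}\label{test}
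Let $f:P\to R$ be a map of operads that is essentially surjective on colours. If $f^*:\Alg_R(\cC)\to\Alg_P(\cC)$ is an equivalence for every presentably symmetric monoidal category $\cC$, then $f$ is an equivalence.
\end{lmm}

\begin{proof}
Any operad $O$ is a full suboperad of the category $\cC$ of presheaves on $\Env(O)$, with Day convolution. So $\Map(R,O)$ and $\Map(P,O)$ are the unions of components of $\Alg_R(\cC)^{\simeq}$ and $\Alg_P(\cC)^{\simeq}$ formed by the algebras whose values are colours of $O$. Since $f$ is essentially surjective, these correspond under $f^*$. The Yoneda lemma concludes the proof.
\end{proof}

\begin{defi}\label{split}
Let $R$ be a unital operad whose equivalence classes of colours are divided into \emph{closed} and \emph{open} ones. Let $R_c$ and $R_o$ be the corresponding full suboperads. The \emph{link} $\Lk_R(u)$ of an open colour $u$ is the full subcategory of $\Env(R)_{/u}$ spanned by the families of closed colours. The division is a \emph{Swiss-cheese splitting} if the following hold.
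\begin{itemize}
\item[$a)$] An operation with closed output has only closed inputs.
\item[$b)$] For an open colour $u$, a family $w$ of closed colours and a family $d$ of open colours, inserting nullary operations gives an equivalence $R(w,d;u)\to R(w;u)\times R(d;u)$.
\item[$c)$] All links are sifted.
\end{itemize}
\end{defi}

\begin{pro}\label{free}
Let $R$ have a Swiss-cheese splitting and let $\cD$ be admissible. The restriction
$$G:\Alg_R(\cD)\longrightarrow\Alg_{R_c}(\cD)\times\Alg_{R_o}(\cD)$$
is conservative, preserves sifted colimits and has a left adjoint $F$. The indexing categories of Theorem \ref{lurie} for the map $R_c\sqcup R_o\to R$ are
\begin{equation}\label{index}
\cI_u\simeq\Env(R_c)_{/u}\quad\text{for $u$ closed},\qquad\quad\cI_u\simeq\Lk_R(u)\times\Env(R_o)_{/u}\quad\text{for $u$ open}.
\end{equation}
Thus $F(A,B)$ has closed part $A$, and its value at an open colour $u$ is $\big(\colim_{\Lk_R(u)}A\big)\otimes B(u)$.
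\end{pro}

\begin{proof}
Equivalences and sifted colimits of algebras are detected colourwise, which gives the first two claims.

The envelope of $R_c\sqcup R_o$ is $\Env(R_c)\times\Env(R_o)$, and $\cI_u$ is the right fibration over it with fibres $R(w,d;u)$. If $u$ is closed, then by $a)$ this fibre is empty unless $d$ is the empty family. This gives the first formula.

Let $u$ be open. Since $R$ is unital, the empty family is initial in $\Env(R)$, so there are natural maps from $w$ and from $d$ to the family $(w,d)$. They define a map of right fibrations $\cI_u\to\Lk_R(u)\times\Env(R_o)_{/u}$, which is an equivalence on fibres by $b)$.

A category with a terminal object is sifted, and so is a product of two sifted categories. By $c)$ every $\cI_u$ is therefore sifted, and Theorem \ref{lurie} $i)$ applies. The formula for $F$ follows because the slices in \eqref{index} have terminal objects.
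\end{proof}

\begin{expl}
Let $X=[0,\infty)$ with its two strata. Then $E_X$ is the one-dimensional Swiss-cheese operad, whose algebras are a monoid acting on a pointed module. The link of the open colour has a terminal object, and $F(A,B)=(A,A\otimes B)$ is the free action of $A$ on $B$.
\end{expl}

\begin{thm}\label{step}
Let $P$ and $R$ be operads with Swiss-cheese splittings, let $Q$ be an operad, and let $\beta:P\otimes Q\to R$ be a map such that $\beta(u,v)$ is closed exactly when $u$ is closed. Assume that:
\begin{itemize}
\item[$i)$] the maps $P_c\otimes Q\to R_c$ and $P_o\otimes Q\to R_o$ are equivalences;
\item[$ii)$] for every open colour $u$ of $P$ and every colour $v$ of $Q$, the functor $\Lk_P(u)\to\Lk_R(\beta(u,v))$ is cofinal.
\end{itemize}
Then $\beta$ is an equivalence.
\end{thm}

\begin{proof}
By $i)$ the map $\beta$ is essentially surjective on colours. Let $\cC$ be presentably symmetric monoidal and put $\cD=\Alg_Q(\cC)$, an admissible category. By Lemma \ref{test} it suffices to show that the top arrow of the following commutative square is an equivalence:
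$$
\begin{array}{ccc}
\Alg_R(\cC)&\xrightarrow{\ \ \Phi\ \ }&\Alg_P(\cD)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\Alg_{R_c}(\cC)\times\Alg_{R_o}(\cC)&\xrightarrow{\ \Phi_c\times\Phi_o\ }&\Alg_{P_c}(\cD)\times\Alg_{P_o}(\cD).
\end{array}
$$
The bottom arrow is an equivalence by $i)$, and Proposition \ref{free} applies to both vertical arrows. By Theorem \ref{lurie} $ii)$ it remains to show that if $M$ is free on $(A,B)$, then $\Phi M$ is free on $(\Phi_cA,\Phi_oB)$.

Write $\cI^P$ and $\cI^R$ for the indexing categories of $P$ and $R$. We must check that, for every colour $u$ of $P$, the map
$$\colim_{(w,d)\in\cI^P_u}(\Phi_cA)(w)\otimes(\Phi_oB)(d)\longrightarrow(\Phi M)(u)$$
is an equivalence in $\cD$. The colimit is sifted, so it is computed colourwise, as is the tensor product. Evaluating at a colour $v$ of $Q$ therefore gives the composite
$$
\colim_{(w,d)\in\cI^P_u}A(\beta(w,v))\otimes B(\beta(d,v))\longrightarrow\colim_{(w',d')\in\cI^R_{\beta(u,v)}}A(w')\otimes B(d')\longrightarrow M(\beta(u,v)).
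$$
The second map is an equivalence because $M$ is free.

The first map is induced by the functor $\cI^P_u\to\cI^R_{\beta(u,v)}$ coming from the map of operads $\beta(-,v):P\to R$. That map respects the splittings, so the functor is compatible with \eqref{index}. For $u$ closed it preserves terminal objects. For $u$ open it is the product of the cofinal functor of $ii)$ with a functor that preserves terminal objects. In both cases it is cofinal, and the first map is an equivalence.
\end{proof}

\section{Additivity: a particular case}

Here the colours form groupoids. This is the situation of a single stratum in each factor, and it starts the induction of the next section.

\begin{thm}\label{base}
If $\cK$ and $\cK'$ are groupoids over $\bB$, then $\beta:E_{\cK}\otimes E_{\cK'}\to E_{\cK\times\cK'}$ is an equivalence.
\end{thm}

\begin{proof}
A groupoid is the colimit of its points, and every functor between groupoids is a right fibration. Apply Proposition \ref{descent} to $\cK$, $\cK'$ and $\cK\times\cK'$. It exhibits $\beta$ as the colimit of the maps $E_{\{x\}}\otimes E_{\{y\}}\to E_{\{(x,y)\}}$ over $(x,y)\in\cK\times\cK'$. These are equivalences by Proposition \ref{point}.
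\end{proof}

\begin{pro}\label{descent}
Let $\cK$ be a category over $\bB$, and let $\{\cK_\lambda\to\cK\}$ be a diagram of right fibrations such that $\colim_\lambda\cK_\lambda^{\simeq}\to\cK^{\simeq}$ is an equivalence. Then $\colim_\lambda E_{\cK_\lambda}\to E_{\cK}$ is an equivalence.
\end{pro}

\begin{proof}
The map is essentially surjective on colours. Let $\cC$ be presentably symmetric monoidal. The functor
$$\Alg_{E_{\cK}}(\cC)\longrightarrow\lim_\lambda\Alg_{E_{\cK_\lambda}}(\cC)$$
lies over the equivalence $\Fun(\cK^{\simeq},\cC)\simeq\lim_\lambda\Fun(\cK_\lambda^{\simeq},\cC)$. Both forgetful functors are conservative and preserve sifted colimits.

Apply Theorem \ref{lurie} $i)$ to the suboperad of invertible unary operations of $E_{\cK}$. The indexing category at $x$ is the core of $\Env(E_{\cK})_{/x}$. By \eqref{slice}, it does not change if we replace $\cK$ by $\cK_\lambda$ and $x$ by a lift. Hence a free $E_{\cK}$-algebra restricts to a free $E_{\cK_\lambda}$-algebra for every $\lambda$. Mapping spaces in a limit of categories are limits of mapping spaces, so this family is also free in the limit. Theorem \ref{lurie} $ii)$ and Lemma \ref{test} finish the proof.
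\end{proof}

\begin{pro}\label{point}
Let $U$ and $V$ be discs of indices $a$ and $b$. Then $E_{\{U\}}\simeq E_a$, and $\beta:E_{\{U\}}\otimes E_{\{V\}}\to E_{\{U\times V\}}$ is an equivalence.
\end{pro}

\begin{proof}
Write $U\cong C\times cL$ with $C=(-1,1)^a$. Let $\mathbf R_a$ be the category with one object whose endomorphisms form the contractible monoid $E_a(1)$ of rectilinear self-embeddings of $C$. Multiplying embeddings by the identity of $cL$ defines a functor $\mathbf R_a\to\bB$, which is equivalent to $\{U\}\to\bB$. It also defines a compatible map $E_a\to\bE$, hence a map $E_a\to E_{\mathbf R_a}$.

By \eqref{ops} and \eqref{pb}, the space of $k$-ary operations of $E_{\mathbf R_a}$ is
$$\Conf_k(C)\times_{C^k}E_a(1)^k\simeq\Conf_k(C),$$
where $\Conf_k(C)$ is the space of $k$-tuples of distinct points. The map from $E_a(k)$ records the centres of the cubes, and is an equivalence. Thus $E_a\simeq E_{\mathbf R_a}$.

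Use the product chart on $U\times V$. Then $\mathbf R_a\times\mathbf R_b=\mathbf R_{a+b}$ over $\bB$, and these equivalences identify $\beta$ with the map $E_a\otimes E_b\to E_{a+b}$ given by products of cubes. That map is an equivalence for all $a,b\geq0$ by \cite[Theorem 5.1.2.2]{HA}.
\end{proof}

\section{Additivity: general case}

In this section $\cB$ and $\cB'$ are tangential structures. The index of an object of $\cB$ is that of its underlying disc. For $I\subset\mathbb N$, let $\cB_I$ be the full subcategory of objects with index in $I$. We first check that the objects of lowest index behave like the open colour of the Swiss-cheese operad.

\begin{pro}\label{geom}
Let $I,J\subset\mathbb N$ be non-empty, and put $a=\min I$ and $I'=I\setminus\{a\}$. Call a colour $x$ of $P=E_{\cB_I}$, or a colour $(x,y)$ of $R=E_{\cB_I\times\cB'_J}$, open if $\ind x=a$ and closed otherwise. These are Swiss-cheese splittings. For every open $x$ and every $y$, the functor $\Lk_P(x)\to\Lk_R(x,y)$ is cofinal.
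\end{pro}

\begin{proof}
We verify Definition \ref{split} for $R$. The operad $P$ is the special case in which $\cB'$ is the structure of a point and $J=\{0\}$.

Condition $a)$ holds because a morphism $x_1\to x$ forces $\ind x_1\geq\ind x$.

Let $(x,y)$ be an open colour, lying over the pair of discs $(U,V)$. A morphism $(x_1,y_1)\to(x,y)$ gives an embedding into $U\times V$ whose core lies in $U_{\ind x_1}\times V_{\ind y_1}$. So closed inputs are centred in $U_{I'}\times V$ and open inputs in $U_a\times V$. These two unions of strata are disjoint.

Let $T$ and $T'$ be the multidiscs underlying a family $w$ of closed colours and a family $d$ of open colours. By \eqref{ops}, the map in condition $b)$ is a pullback of
$$\Emb(T\sqcup T',U\times V)\longrightarrow\Emb(T,U\times V)\times\Emb(T',U\times V),$$
restricted to the components where $T$ is centred in $U_{I'}\times V$ and $T'$ in $U_a\times V$. There a centre of $T$ never coincides with a centre of $T'$. So the corresponding map of the spaces $\tEmb$ is the identity, and Lemma \ref{shrink} $i)$ proves $b)$.

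By Corollary \ref{prod}, $\cB\times\cB'$ is a tangential structure. Formula \eqref{slice} then gives
$$\Lk_P(x)\simeq\Disc^{U_{I'}}_{/U},\qquad\qquad\Lk_R(x,y)\simeq\Disc^{U_{I'}\times V_J}_{/U\times V},$$
and the functor between them is $-\times V$. The core of $V$ lies in $V_J$ since $\ind y\in J$. Condition $c)$ and the cofinality are now the two parts of Proposition \ref{fubini}.
\end{proof}

\begin{thm}\label{main}
For any tangential structures $\cB$ and $\cB'$, the map
$$\beta:E_{\cB}\otimes E_{\cB'}\longrightarrow E_{\cB\times\cB'}$$
is an equivalence of operads.
\end{thm}

\begin{proof}
We prove that $\beta_{I,J}:E_{\cB_I}\otimes E_{\cB'_J}\to E_{\cB_I\times\cB'_J}$ is an equivalence for all finite non-empty $I,J\subset\mathbb N$, by induction on the sum of their cardinalities.

Suppose that $I$ and $J$ each have one element. Right fibrations are conservative, so $\cB_I$ and $\cB'_J$ are groupoids by Corollary \ref{inv}. Theorem \ref{base} applies.

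Otherwise, after exchanging $\cB$ and $\cB'$ if necessary, $I$ has at least two elements. Use the splittings of Proposition \ref{geom}, with $Q=E_{\cB'_J}$. On the closed and open parts, $\beta_{I,J}$ restricts to $\beta_{I',J}$ and $\beta_{\{a\},J}$, which are equivalences by induction. This is hypothesis $i)$ of Theorem \ref{step}, and hypothesis $ii)$ is the last assertion of Proposition \ref{geom}. Hence $\beta_{I,J}$ is an equivalence.

Finally, an increasing union of full suboperads is their colimit. So $\beta$ is the colimit of the equivalences $\beta_{I,I}$ for $I=\{0,\dots,n\}$.
\end{proof}

\begin{thm}\label{ginot}
Let $X$ and $Y$ be CS spaces. Then $E_X\otimes E_Y\simeq E_{X\times Y}$, and for every symmetric monoidal category $\cC$ the functor
$$\pi:\Fact(X\times Y;\cC)\longrightarrow\Fact\big(X;\Fact(Y;\cC)\big)$$
is an equivalence.
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Corollary \ref{prod}. The functor $\pi$ is restriction along the bifunctor $\cO_X\times\cO_Y\to\cO_{X\times Y}$ sending $(U,V)$ to $U\times V$. This bifunctor is compatible with $\beta$, so we have a commutative square
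$$
\begin{array}{ccc}
\Alg_{E_{X\times Y}}(\cC)&\xrightarrow{\ \beta^*\ }&\Alg_{E_X}\big(\Alg_{E_Y}(\cC)\big)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\Fact(X\times Y;\cC)&\xrightarrow{\ \ \pi\ \ }&\Fact\big(X;\Fact(Y;\cC)\big).
\end{array}
$$
The restriction $\Alg_{E_Y}(\cC)\to\Fact(Y;\cC)$ is symmetric monoidal for the colourwise tensor products. Proposition \ref{loc}, applied to $X\times Y$, to $Y$ and to $X$, therefore shows that both vertical functors are equivalences. The top one is an equivalence by the first assertion.
\end{proof}

\begin{cor}
For every CS space $Y$, every $k\geq0$ and all compact CS spaces $L$ and $L'$, there are equivalences of operads
$$E_k\otimes E_Y\simeq E_{\R^k\times Y}\qquad\text{and}\qquad E_{cL}\otimes E_{cL'}\simeq E_{c(L*L')}.$$
\end{cor}

\begin{proof}
The category $\bB_{/\R^k}$ is a groupoid by Corollary \ref{inv}, and it has a terminal object. It is thus contractible, and $E_{\R^k}\simeq E_k$ by Proposition \ref{point}. Both formulas are now cases of Theorem \ref{ginot}.
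\end{proof}

\begin{thebibliography}{99}

\bibitem{AFT1} D. Ayala, J. Francis and H. L. Tanaka, \emph{Local structures on stratified spaces}, Adv. Math. 307 (2017).

\bibitem{AFT2} D. Ayala, J. Francis and H. L. Tanaka, \emph{Factorization homology of stratified spaces}, Selecta Math. 23 (2017).

\bibitem{BR} C. Brav and N. Rozenblyum, \emph{The cyclic Deligne conjecture and Calabi--Yau structures}, preprint, 2023.

\bibitem{CS} V. Carmona and A. \v{S}vraka, \emph{Additivity of constructible factorization algebras over manifolds with corners}, preprint, 2025.

\bibitem{Duc} J. Ducoulombier, \emph{Swiss-cheese action on the totalization of operads under the monoid actions operad}, arXiv:1410.3236.

\bibitem{Dunn} G. Dunn, \emph{Tensor product of operads and iterated loop spaces}, J. Pure Appl. Algebra 50 (1988).

\bibitem{Ginot} G. Ginot, \emph{Notes on factorization algebras, factorization homology and applications}, in Mathematical Aspects of Quantum Field Theories, Springer, 2015.

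\bibitem{Harpaz} Y. Harpaz, \emph{Little cube algebras and factorization homology}, course notes.

\bibitem{Horel} G. Horel, \emph{Factorization homology and calculus \`a la Kontsevich Soibelman}, arXiv:1307.0322.

\bibitem{HKK} G. Horel, M. Krannich and A. Kupers, \emph{Two remarks on spaces of maps between operads of little cubes}, arXiv:2211.00908.

\bibitem{KSW} E. Karlsson, C. I. Scheimbauer and T. Walde, \emph{Assembly of constructible factorization algebras}, preprint, 2024.

\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{HA} J. Lurie, \emph{Higher Algebra}, version of September 2017.

\bibitem{MG} A. Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. 19 (2019).

\bibitem{Sieb} L. C. Siebenmann, \emph{Deformation of homeomorphisms on stratified sets}, Comment. Math. Helv. 47 (1972).

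\bibitem{Thomas} J. Thomas, \emph{Kontsevich's Swiss cheese conjecture}, Geom. Topol. 20 (2016).

\bibitem{Vor} A. A. Voronov, \emph{The Swiss-cheese operad}, Contemp. Math. 239 (1999).

\end{thebibliography}

\end{document}
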